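\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Zd}{\Z^d}
\newcommand{\A}{\mathcal A}
\newcommand{\ms}{m_{u,p}}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\dint}{\,\mathrm{d}}

\title{The Discrete Spherical Maximal Operator:\\ Morrey sequence spaces and power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete spherical maximal operator of Magyar, Stein and Wainger is bounded in $\ell_p(\Zd)$, $d\geq5$, for $p>\frac{d}{d-2}$. We determine all Morrey sequence spaces and all $\ell_p$ spaces with power weights in which it is bounded, including the limiting cases. Besides $p>\frac{d}{d-2}$, the condition is $u<\frac{dp}{2}$ for $\ms(\Zd)$, and $2-d\leq\alpha<(d-2)p-d$ for the weight $(1+|x|)^\alpha$. The proof combines the circle method with an incidence bound for lattice spheres whose centres lie in a small cube.
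\end{abstract}

\section*{Introduction}

Many operators of harmonic analysis pass from Lebesgue spaces to Morrey spaces without any new restriction. For instance, the Hardy-Littlewood maximal operator is bounded in $\mathcal M_{u,p}(\R^d)$ whenever $1<p\leq u<\infty$, see \cite{CF}, and the same holds for the Morrey sequence spaces $\ms=\ms(\Zd)$, see \cite{GS}. Averages over spheres behave differently. We are interested in spheres in the lattice $\Zd$, but begin with the Euclidean situation.

The spherical maximal operator is bounded in $L_p(\R^d)$, $d\geq2$, for $p>\frac{d}{d-1}$, by the theorems of Stein \cite{St} and Bourgain \cite{Bo86}. Duoandikoetxea and Vega \cite{DV} showed that one may then insert the weight $|x|^\alpha$ if $1-d<\alpha<(d-1)p-d$. The study of the endpoint $\alpha=1-d$ was completed only recently in \cite{FLLRS}; for restricted sets of radii we refer to \cite{FRS}. The weighted inequalities give boundedness in $\mathcal M_{u,p}(\R^d)$ for $u<dp$, cf. \cite{DR}.

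The discrete spherical maximal operator is
\[
\A f(x)=\sup_{n\in\N}\frac{1}{\#S_n}\sum_{y\in S_n}|f(x+y)|,\qquad S_n=\{y\in\Zd:|y|^2=n\}.
\]
Following earlier work of Magyar \cite{Ma}, it was proved by Magyar, Stein and Wainger \cite{MSW} that $\A$ is bounded in $\ell_p(\Zd)$ for $d\geq 5$ and $p>\frac d{d-2}$. Ionescu \cite{Io} obtained the restricted weak type estimate at the endpoint, and Hughes \cite{Hu} studied $\ell_p$-improving properties. Weighted inequalities for $\A$ follow from the sparse bounds of Kesler, Lacey and Mena \cite{KLM}. These do not give the full range of power weights, see Remark~\ref{rem-sparse}. As far as we know, both the discrete counterpart of the theorem of Duoandikoetxea and Vega and the range of Morrey spaces have remained open. We settle both questions.

Section~\ref{sec-1} contains the definitions and the two theorems on which we rely. In Section~\ref{sec-2} we count incidences between lattice points and spheres in two different ways. They are combined in Section~\ref{sec-3} to give our main estimate, Theorem~\ref{thm-local}, which concerns spheres of radius about $R$ with centres in a cube of side length about $r\leq R$.

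In Section~\ref{sec-4} we deal with Morrey sequence spaces. Let $d\geq5$ and $0<p\leq u<\infty$. Theorem~\ref{thm-morrey} states that $\A$ is bounded in $\ms$ if, and only if,
\[
p>\frac{d}{d-2}\qquad\text{and}\qquad u<\frac{dp}{2}.
\]

Finally, in Section~\ref{sec-5} we consider the weights $w_\alpha(x)=(1+|x|)^\alpha$. By Theorem~\ref{thm-weight}, $\A$ is bounded in $\ell_p(w_\alpha)$ if, and only if,
\[
p>\frac{d}{d-2}\qquad\text{and}\qquad 2-d\leq\alpha<(d-2)p-d.
\]
The limiting cases $u=\frac{dp}2$ and $\alpha=2-d$ both reflect the fact that lattice spheres have dimension $d-2$. Nevertheless the first one is excluded and the second one is admitted.

\section{Spherical averages on the lattice}\label{sec-1}

\subsection{Preliminaries}
We assume $d\geq5$, unless otherwise stated, and put $p_d=\frac{d}{d-2}$. Let $\N=\{1,2,\dots\}$ and $\D=\{1,2,4,8,\dots\}$. We write $\#E$ for the cardinality and $\chi_E$ for the characteristic function of $E\subset\Zd$. The symbol $|\cdot|$ stands for the Euclidean norm of a vector and for the Lebesgue measure of a set. For $z\in\Zd$ and $r\geq1$ let
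\[
Q_r(z)=\{x\in\Zd:\max_i|x_i-z_i|\leq r\},\qquad Q_r=Q_r(0).
\]
Furthermore, $\T=\R/\Z$, $e(t)=e^{2\pi it}$, and $|t|_\T$ is the distance from $t$ to $\Z$.

The constants implied by $\ls$, $\gtrsim$ and $\sim$ may depend on $d$ and on fixed exponents such as $p$, $u$, $\alpha$, $\ve$. They never depend on radii, sets or sequences. We shall often use the classical relation
\begin{equation}\label{size}
\#S_n\sim n^{\frac d2-1},\qquad n\in\N,
\end{equation}
see \cite{Gr}.

\subsection{The spaces and the operator}

\begin{definition}
Let $0<p\leq u<\infty$ and $\alpha\in\R$. The spaces $\ms$ and $\ell_p(w_\alpha)$ consist of all $f:\Zd\to\mathbb C$ for which, respectively,
\begin{align*}
\|f|\ms\|&=\sup_{z\in\Zd,\ r\geq1}r^{\frac du-\frac dp}\Big(\sum_{x\in Q_r(z)}|f(x)|^p\Big)^{\frac1p}<\infty,\\
\|f|\ell_p(w_\alpha)\|&=\Big(\sum_{x\in\Zd}|f(x)|^p(1+|x|)^\alpha\Big)^{\frac1p}<\infty.
\end{align*}
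\end{definition}

\begin{remark}
Up to equivalent quasi-norms, the spaces $\ms$ are those of \cite{GKS} for $d=1$ and of \cite{HS} for general $d$. One has $m_{p,p}=\ell_p$. It is convenient to use the parameter
\begin{equation}\label{lambda}
\lambda=d\Big(1-\frac pu\Big)\in[0,d).
\end{equation}
Then $\|f|\ms\|\leq1$ means that $\sum_{Q_r(z)}|f|^p\leq r^\lambda$ for all cubes, and $u<\frac{dp}2$ is equivalent to $\lambda<d-2$.
\end{remark}

\begin{definition}
For $n\in\N$ and $R\geq1$ let
\[
A_nf(x)=\frac1{\#S_n}\sum_{y\in S_n}f(x+y),\qquad \A_Rf=\max_{R^2\leq n<4R^2}A_n|f|.
\]
\end{definition}

Thus $\A f=\sup_{R\in\D}\A_Rf$. For $\delta=\chi_{\{0\}}$ we get from \eqref{size} that
\begin{equation}\label{delta}
\A\delta(x)\sim|x|^{2-d},\qquad x\neq0.
\end{equation}
For a finitely supported sequence $f$ we put
\[
U_f(\theta,\xi)=\sum_{y\in\Zd}f(y)\,e(\theta|y|^2+\xi\cdot y),\qquad(\theta,\xi)\in\T\times\T^d.
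\]
Since $\sum_yf(y)e(\theta|y-x|^2)=e(\theta|x|^2)\,U_f(\theta,-2\theta x)$, orthogonality gives
\begin{equation}\label{circle}
\Big|\sum_{y\in x+S_n}f(y)\Big|\leq\int_0^1|U_f(\theta,-2\theta x)|\dint\theta,\qquad x\in\Zd,\ n\in\N.
\end{equation}

We use the following two results. The second is the Strichartz estimate on the torus.

\begin{theorem}[\cite{MSW}]\label{thm-msw}
Let $p_d<p<\infty$. Then $\|\A f|\ell_p\|\ls\|f|\ell_p\|$.
\end{theorem}

\begin{theorem}[\cite{BD}]\label{thm-bd}
Let $q=\frac{2(d+2)}{d}$, $\ve>0$ and $R\geq1$. If $f$ is supported in $Q_{3R}$, then $\|U_f|L_q(\T^{d+1})\|\ls R^\ve\|f|\ell_2\|$.
\end{theorem}

\section{Counting points on spheres}\label{sec-2}

Throughout this section and the next one,
\[
1\leq r\leq R\qquad\text{and}\qquad M=\frac Rr.
\]

\subsection{Exponential sums}
We want to use \eqref{circle} only for $x\in Q_r$. The clustering of the points $2\theta x$ is measured by
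\[
N(\theta)=\#\Big\{h\in\Z:\ 0\leq h\leq2r,\ |2\theta h|_\T\leq\frac1{8R}\Big\},\qquad\theta\in[0,1].
\]
Clearly $1\leq N(\theta)\leq2r+1$. The level sets of $N$ will serve as major arcs.

\begin{lemma}\label{lem-N}
Let $\nu\geq2$. Then
\begin{equation}\label{level}
|\{\theta\in[0,1]:N(\theta)\geq\nu\}|\leq\frac{2}{M\nu^2}
\end{equation}
and
\begin{equation}\label{moment}
\int_{\{2\leq N<\nu\}}N(\theta)^{\frac d2}\dint\theta\ls M^{-1}\nu^{\frac d2-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N(\theta)\geq\nu$. The lattice $\Lambda=\{(h,2\theta h-a):h,a\in\Z\}$ has $N(\theta)$ points in the rectangle $[0,2r]\times[-\frac1{8R},\frac1{8R}]$. The determinant of any two of them is an integer of modulus at most $\frac{r}{2R}$, so it vanishes. Hence all these points are non-negative integer multiples of one vector $(b,\eta)\in\Lambda$ with $b\in\N$. The largest multiplier is at least $N(\theta)-1\geq\nu/2$. Consequently
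\[
b\leq\frac{4r}{\nu}\qquad\text{and}\qquad|2\theta b|_\T\leq\frac1{4R\nu}.
\]
For fixed $b$ the second condition defines a set of measure $\frac1{2R\nu}$. Summation over $b$ gives \eqref{level}. The integral in \eqref{moment} is therefore bounded by a constant multiple of $M^{-1}\sum_{j\in\N,\,2^j\leq\nu}2^{j(\frac d2-2)}$, and it remains to use $d>4$.
\end{proof}

The next lemma is a form of the large sieve inequality.

\begin{lemma}\label{lem-sieve}
Let $1\leq q<\infty$, and let $f$ be supported in some cube $Q_{3R}(z)$. Then
\[
\sum_{x\in Q_r}|U_f(\theta,-2\theta x)|^q\ls\big(RN(\theta)\big)^d\int_{\T^d}|U_f(\theta,\xi)|^q\dint\xi,\qquad\theta\in[0,1].
\]
\end{lemma}

\begin{proof}
The trigonometric polynomial $P(\xi)=e(-z\cdot\xi)U_f(\theta,\xi)$ has its frequencies in $Q_{3R}$. Thus $P=P*V$, where $V$ is a product of de la Vall\'ee Poussin kernels with
\[
|V(\xi)|\ls\prod_{i=1}^dR\,(1+R|\xi_i|_\T)^{-2}.
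\]
By H\"older's inequality, $|P|^q\ls|P|^q*|V|$. An arc of length at most $\frac1{8R}$ contains $2\theta j$ for at most $N(\theta)$ integers $j\in[-r,r]$, as one sees by subtracting the smallest such $j$. Hence
\[
\sum_{|j|\leq r}R\,(1+R|t+2\theta j|_\T)^{-2}\ls RN(\theta),\qquad t\in\T.
\]
So $\sum_{x\in Q_r}|V(-2\theta x-\xi)|\ls(RN(\theta))^d$ uniformly in $\xi$, and the assertion follows.
\end{proof}

As a first consequence, lattice spheres are at most $(d-2)$-dimensional at every scale. For related bounds on caps we refer to \cite{BR}; we need a version without any factor $n^\ve$.

\begin{corollary}\label{cor-cap}
For all $n\in\N$, $z\in\Zd$ and $r\geq1$ we have $\#(S_n\cap Q_r(z))\ls r^{d-2}$.
\end{corollary}

\begin{proof}
We take $R=r$ and $f=\chi_{Q_{2r}(z)}$. For every $x\in Q_r$ the set $x+(S_n\cap Q_r(z))$ is contained in $Q_{2r}(z)$. We sum \eqref{circle} over $x\in Q_r$ and apply the Cauchy-Schwarz inequality, Lemma~\ref{lem-sieve} with $q=2$, and \eqref{moment} with $\nu=2r+2$. This gives
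\[
r^d\,\#(S_n\cap Q_r(z))\ls r^{\frac d2}\,\|f|\ell_2\|\int_0^1\big(rN(\theta)\big)^{\frac d2}\dint\theta\ls r^{\frac{3d}2}\,r^{\frac d2-2}=r^{2d-2}.\qedhere
\]
\end{proof}

\subsection{Two incidence bounds}

\begin{definition}
Let $k\in\N$. A pair of non-empty sets $F\subset Q_{3R}$, $G\subset Q_r$ is called \emph{$k$-rich} if for every $x\in G$ there is some $n(x)\in\N$ with $n(x)<4R^2$ and
\[
\#\big(F\cap(x+S_{n(x)})\big)\geq k.
\]
\end{definition}

Our first bound is effective for large $k$. As in \cite{Bo85,Io,KLM}, one part of the operator is estimated trivially and the other one in $\ell_2$. Here the splitting is adapted to the cube $Q_r$.

\begin{proposition}\label{prop-analytic}
Let $(F,G)$ be $k$-rich and $\ve>0$. Then
\begin{equation}\label{analytic}
k^2\,\#G\ls R^d\,\#F\,\Big(R^\ve M^{-\frac{2d}{d+2}}+M^{-2}\Big(\frac{\#F}{Mk}\Big)^{\frac{d-4}2}\Big).
\end{equation}
\end{proposition}

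\begin{proof}
Let $f=\chi_F$ and
\[
\nu=2\max\Big\{1,\Big(\frac{\#F}{Mk}\Big)^{\frac12}\Big\},\qquad B(\theta)=\Big(\sum_{x\in Q_r}|U_f(\theta,-2\theta x)|^2\Big)^{\frac12}.
\]
For $x\in G$ the integral in \eqref{circle} is at least $k$. Since $|U_f|\leq\#F$, the set $\{N\geq\nu\}$ contributes at most $k/2$ to it, by \eqref{level}. Minkowski's inequality yields
\begin{equation}\label{split}
\frac k2\,(\#G)^{\frac12}\leq\int_{\{N=1\}}B(\theta)\dint\theta+\int_{\{2\leq N<\nu\}}B(\theta)\dint\theta.
\end{equation}

Let $q=\frac{2(d+2)}d$, so that $\frac12-\frac1q=\frac1{d+2}$. If $N(\theta)=1$, then H\"older's inequality and Lemma~\ref{lem-sieve} show that
\[
B(\theta)\ls r^{\frac d{d+2}}R^{\frac dq}\,\|U_f(\theta,\cdot)|L_q(\T^d)\|=R^{\frac d2}M^{-\frac d{d+2}}\,\|U_f(\theta,\cdot)|L_q(\T^d)\|.
\]
By H\"older's inequality in $\theta$ and Theorem~\ref{thm-bd} we obtain
\[
\int_{\{N=1\}}B(\theta)\dint\theta\ls R^{\frac{d+\ve}2}M^{-\frac d{d+2}}(\#F)^{\frac12}.
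\]

The second integral in \eqref{split} vanishes if $\nu=2$. Otherwise we use Lemma~\ref{lem-sieve} with exponent $2$ and \eqref{moment} to get
\[
\int_{\{2\leq N<\nu\}}B(\theta)\dint\theta\ls R^{\frac d2}M^{-1}\Big(\frac{\#F}{Mk}\Big)^{\frac{d-4}4}(\#F)^{\frac12}.
\]
Squaring \eqref{split} we arrive at \eqref{analytic}.
\end{proof}

For small $k$ we argue geometrically. It is known that a circle in $\R^d$ contains few lattice points, cf. \cite{BR,HZ}. We include a proof of the version needed here.

\begin{lemma}\label{lem-circle}
Let $x_1,\dots,x_{d-1}\in\Zd$ be affinely independent, let $n_1,\dots,n_{d-1}<4R^2$ be natural numbers and $\ve>0$. Then $\Gamma=\bigcap_{i=1}^{d-1}(x_i+S_{n_i})$ satisfies $\#\Gamma\ls R^\ve$.
\end{lemma}

\begin{proof}
Subtracting the equations of the spheres we see that $\Gamma$ lies in a two-dimensional affine plane. We may assume that $\Gamma$ contains three distinct points $y_0,y_1,y_2$. They lie on a sphere, so they are not collinear. Hence
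\[
v=y_1-y_0,\qquad w=|v|^2(y_2-y_0)-\big((y_2-y_0)\cdot v\big)v
\]
are orthogonal integer vectors which span the direction of the plane. Moreover, $|v|\leq4R$ and $|w|\leq(4R)^3$.

A point $y\in\Gamma$ is determined by the integers $a=(y-x_1)\cdot v$ and $b=(y-x_1)\cdot w$. Neither $|y-x_1|$ nor the component of $y-x_1$ orthogonal to $v$ and $w$ depends on $y\in\Gamma$. Therefore $a^2|v|^{-2}+b^2|w|^{-2}$ does not depend on $y$ either. This means that
\[
(|w|^2a)^2+\Delta\,b^2=L,\qquad\Delta=|v|^2|w|^2,
\]
with a fixed integer $L$, $1\leq L\leq(4R)^{16}$. Distinct points of $\Gamma$ thus give distinct algebraic integers of norm $L$ in $\mathbb Q(\sqrt{-\Delta})$. The ring of integers of this field has at most $6$ units, and the number of its ideals of norm $L$ does not exceed the number of divisors of $L$. The divisor bound completes the proof.
\end{proof}

The second bound follows by double counting in the manner of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

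\begin{proposition}\label{prop-geometric}
Let $(F,G)$ be $k$-rich and $\ve>0$. Then
\begin{equation}\label{geometric}
k\,\#G\ls r^{d-3}\,\#F\qquad\text{or}\qquad k^{\frac{d-1}{d-2}}\ls R^\ve\,\#F.
\end{equation}
\end{proposition}

\begin{proof}
For $y\in F$ let $G_y=\{x\in G:y\in x+S_{n(x)}\}$. Then $\sum_{y\in F}\#G_y\geq k\,\#G$. We put
\[
H=(2r+1)^{d-3},\qquad F'=\{y\in F:\#G_y\geq2H\}.
\]
If $k\,\#G\leq4H\,\#F$, then the first alternative holds. Otherwise
\begin{equation}\label{popular}
\sum_{y\in F'}\#G_y\geq\frac k2\,\#G.
\end{equation}
An affine subspace of dimension $j\leq d-3$ projects injectively onto some $j$ of the coordinates. So it contains at most $H$ points of $Q_r$. Let $y\in F'$ and choose $x_1,\dots,x_{d-1}\in G_y$ one after another, each outside the affine hull of its predecessors. These hulls have dimension at most $d-3$, so there are at least $\frac12\#G_y$ choices at each step. On the other hand, by Lemma~\ref{lem-circle} a given affinely independent tuple occurs for $\ls R^\ve$ points $y$. Thus
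\[
\sum_{y\in F'}(\#G_y)^{d-1}\ls R^\ve(\#G)^{d-1}.
\]
Together with \eqref{popular} and H\"older's inequality this gives $k^{d-1}\ls R^\ve(\#F)^{d-2}$, which implies the second alternative.
\end{proof}

\section{Local estimates}\label{sec-3}

We come to the main estimate. The factors $R^\ve$ of the previous section have to disappear here, since $R$ may be much larger than any power of $R/r$.

\begin{theorem}\label{thm-local}
Let $p_d<p<\infty$. Then for all $1\leq r\leq R$ and $z\in\Zd$,
\begin{equation}\label{local}
\sum_{x\in Q_r(z)}\big(\A_Rf(x)\big)^p\ls\Big(\frac rR\Big)^{d-2}\Big(\frac1r+\Big(\frac rR\Big)^{\frac17}\Big)\sum_{y\in Q_{3R}(z)}|f(y)|^p.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $z=0$. All spheres in question lie in $Q_{3R}$, so we may also assume that $f$ is supported there. We put
\[
K=M^{2-d}\big(r^{-1}+M^{-\frac17}\big)
\]
and fix $\kappa\in(0,\frac1{25}]$ such that $p_0=\frac{d+\kappa}{d-2}<p$.

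\medskip\noindent\emph{Step 1}.~ We prove that for $F\subset Q_{3R}$ and $\tau>0$,
\begin{equation}\label{rwt}
\tau^{p_0}\,\#G\ls K\,\#F,\qquad\text{where}\quad G=\{x\in Q_r:\A_R\chi_F(x)>\tau\}.
\end{equation}
Let $G\neq\emptyset$. For $x\in G$ let $n(x)$ be a value of $n$ at which the maximum in $\A_R\chi_F(x)$ is attained, and put
\[
k=\min_{x\in G}\#\big(F\cap(x+S_{n(x)})\big),\qquad s=k^{\frac1{d-2}}.
\]
Then $(F,G)$ is $k$-rich. By \eqref{size} we have $1\leq s\ls R$ and $\tau\ls(s/R)^{d-2}$. In terms of
\[
D=M^{d-2}\Big(\frac sR\Big)^d\,\frac{\#G}{\#F}
\]
it is therefore sufficient to show that
\begin{equation}\label{goal}
\Big(\frac sR\Big)^\kappa D\ls r^{-1}+M^{-\frac17}.
\end{equation}
Note that $\#G\ls r^d$ implies
\begin{equation}\label{trivial}
D\,\#F\ls s^dM^{-2}.
\end{equation}

\emph{Substep 1.1}.~ We apply Proposition~\ref{prop-geometric} with $\ve=\kappa$. The first alternative in \eqref{geometric} gives
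\[
D\ls M^{d-2}s^2R^{-d}r^{d-3}=\Big(\frac sR\Big)^2r^{-1},
\]
and \eqref{goal} follows. The second one reads $s^{d-1}\ls R^\kappa\,\#F$. In view of \eqref{trivial} we may thus assume that
\begin{equation}\label{D1}
D\ls R^\kappa sM^{-2}.
\end{equation}

\emph{Substep 1.2}.~ Next we apply Proposition~\ref{prop-analytic} with $\ve=\kappa$. By \eqref{trivial} we have $\frac{\#F}{Mk}\ls s^2M^{-3}D^{-1}$. Hence
\begin{align*}
D&\ls M^{d-2}s^{4-d}\Big(R^\kappa M^{-\frac{2d}{d+2}}+M^{-2}\big(s^2M^{-3}D^{-1}\big)^{\frac{d-4}2}\Big)\\
&=R^\kappa s^{4-d}M^{d-4+\frac4{d+2}}+(MD)^{-\frac{d-4}2}.
\end{align*}
If the last summand is the larger one, then $D\ls M^{-\frac{d-4}{d-2}}\leq M^{-\frac13}$, and \eqref{goal} follows again. Since $\frac4{d+2}\leq\frac47(d-4)$ for $d\geq5$, we are left with the case
\begin{equation}\label{D2}
D\ls R^\kappa\big(M^{\frac{11}7}s^{-1}\big)^{d-4}.
\end{equation}

\emph{Substep 1.3}.~ We claim that $D\ls R^\kappa M^{\frac{11}7}s^{-1}$. For $s\geq M^{\frac{11}7}$ this follows from \eqref{D2}. For $s<M^{\frac{11}7}$ it follows from \eqref{D1}, because then $sM^{-2}\leq1\leq M^{\frac{11}7}s^{-1}$. A weighted geometric mean of this bound and \eqref{D1} gives
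\[
D\ls R^\kappa\big(sM^{-2}\big)^{\frac{1-\kappa}2}\big(M^{\frac{11}7}s^{-1}\big)^{\frac{1+\kappa}2}=\Big(\frac Rs\Big)^\kappa M^{-\frac{3-25\kappa}{14}}\leq\Big(\frac Rs\Big)^\kappa M^{-\frac17}.
\]
This proves \eqref{goal}, and hence \eqref{rwt}.

\medskip\noindent\emph{Step 2}.~ It remains to interpolate with the trivial bound in $\ell_\infty$. For $t>0$ and $j\geq0$ let $F_j=\{|f|>2^{j-1}t\}$. Then $|f|\leq\frac t2+\sum_{j\geq0}2^jt\,\chi_{F_j}$. If $\A_Rf(x)>t$, it follows that $\A_R\chi_{F_j}(x)>2^{-j-2}(j+1)^{-2}$ for some $j$. By \eqref{rwt},
\[
\#\{x\in Q_r:\A_Rf(x)>t\}\ls K\sum_{j\geq0}2^{jp_0}(j+1)^{2p_0}\,\#\{|f|>2^{j-1}t\}.
\]
We multiply by $t^{p-1}$ and integrate over $t>0$. As $\sum_j2^{j(p_0-p)}(j+1)^{2p_0}$ converges, we obtain \eqref{local}.
\end{proof}

\begin{remark}
The exponent $d-2$ in \eqref{local} cannot be increased, as $r=1$, $z=0$ and $f=\chi_{S_n}$ show. We do not claim that the second factor is optimal. What matters for Theorem~\ref{thm-weight} is that its sum over all $r\in\D$ with $r\leq R$ is bounded.
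\end{remark}

The opposite situation, in which $f$ is supported in the small cube, is easier.

\begin{proposition}\label{prop-out}
Let $p_d<p<\infty$, $\gamma<(d-2)p-d$ and $1\leq r\leq R$. If $f$ is supported in $Q_r$, then
\[
\|\A_Rf|\ell_p\|^p\ls\Big(\frac rR\Big)^\gamma\|f|\ell_p\|^p.
\]
\end{proposition}

\begin{proof}
Choose $p_0\in(p_d,p)$ with $(d-2)(p-p_0)\geq\gamma$. By Corollary~\ref{cor-cap} and \eqref{size} we have $\A_R\chi_{Q_r}\ls(r/R)^{d-2}$. So H\"older's inequality gives
\[
(\A_Rf)^p\leq(\A_R\chi_{Q_r})^{p-p_0}\big(\A(|f|^{p/p_0})\big)^{p_0}\ls\Big(\frac rR\Big)^\gamma\big(\A(|f|^{p/p_0})\big)^{p_0}.
\]
Now we sum over $\Zd$ and apply Theorem~\ref{thm-msw} with exponent $p_0$.
\end{proof}

\section{Boundedness in Morrey sequence spaces}\label{sec-4}

\begin{theorem}\label{thm-morrey}
Let $d\geq5$ and $0<p\leq u<\infty$. Then $\A$ is bounded in $\ms$ if, and only if,
\begin{equation}\label{cond-morrey}
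p>\frac d{d-2}\qquad\text{and}\qquad u<\frac{dp}2.
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda$ be given by \eqref{lambda}.

\medskip\noindent\emph{Step 1}.~ We begin with the sufficiency of \eqref{cond-morrey}. Let $\|f|\ms\|=1$. On a cube $Q_r(z)$ we have
\[
(\A f)^p\leq\big(\A(f\chi_{Q_{3r}(z)})\big)^p+\sum_{R\in\D,\ R\geq r}(\A_Rf)^p.
\]
Since $\lambda<d-2$, Theorems~\ref{thm-msw} and \ref{thm-local} lead to
\[
\sum_{x\in Q_r(z)}\big(\A f(x)\big)^p\ls r^\lambda+\sum_{R\in\D,\ R\geq r}\Big(\frac rR\Big)^{d-2}R^\lambda\ls r^\lambda.
\]

\medskip\noindent\emph{Step 2}.~ Conversely, let $\A$ be bounded in $\ms$.

\emph{Substep 2.1}.~ We show that $p>p_d$. For integers $T\geq L\geq3$ let $E=L\Zd\cap Q_T$. Any cube $Q_\rho(z)$ contains $\ls1+\min\{\rho,T\}^dL^{-d}$ points of $E$. Thus
\[
\|\chi_E|\ms\|^p\ls1+T^{d-\lambda}L^{-d}.
\]
The cubes $Q_{L/3}(y)$, $y\in E$, are disjoint and lie in $Q_{2T}$. Moreover, $\A\chi_E\geq\A\delta(\cdot-y)$ for every $y\in E$. Hence
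\[
\|\A\chi_E|\ms\|^p\gtrsim T^{d-\lambda}L^{-d}\sum_{x\in Q_{L/3}}\big(\A\delta(x)\big)^p.
\]
We let first $T\to\infty$ and then $L\to\infty$, and conclude that $\A\delta\in\ell_p$. By \eqref{delta} this means $p>p_d$.

\emph{Substep 2.2}.~ Assume that $\lambda\geq d-2$. Let $r\in\N$, enumerate $Q_r=\{x_1,\dots,x_J\}$, and put
\begin{equation}\label{lacunary}
R_j=8^jdr,\qquad E=\bigcup_{j=1}^J\big(x_j+S_{R_j^2}\big).
\end{equation}
The $j$-th sphere lies in $\{y:R_j/2\leq|y|\leq2R_j\}$, so its distance to the preceding ones is at least $R_j/4$. We claim that
\begin{equation}\label{thin}
\#(E\cap Q_\rho(z))\ls\rho^{d-2},\qquad z\in\Zd,\ \rho\geq1.
\end{equation}
If the cube meets at most one of the spheres, this follows from Corollary~\ref{cor-cap}. Otherwise let $j$ be the largest index of a sphere that it meets. Then $R_j\ls\rho$, and by \eqref{size} the left-hand side of \eqref{thin} is $\ls\sum_{i\leq j}R_i^{d-2}\ls\rho^{d-2}$.

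By \eqref{thin} we have $\|\chi_E|\ms\|\ls1$, uniformly in $r$. But $\A\chi_E=1$ on $Q_r$, so that $\|\A\chi_E|\ms\|\geq r^{d/u}$. This is a contradiction when $r\to\infty$.
\end{proof}

\begin{remark}\label{rem-low}
There is no counterpart in lower dimensions. If $d\leq4$, then $\#S_{4^j}\leq24$ for all $j\in\N$, see \cite{Gr}. So $\A\delta$ does not belong to any $\ell_p$ with $p<\infty$, and Substep~2.1 shows that $\A$ is unbounded in every space $\ms$.
\end{remark}

\begin{remark}
Let us compare Theorem~\ref{thm-morrey} with the Euclidean case. There the condition $u<dp$, that is, $\lambda<d-1$, is sufficient if $p>\frac d{d-1}$, by \cite{DV,DR}. The construction in Substep~2.2 shows that it is also necessary. Indeed, take the Euclidean spheres with the centres and radii of \eqref{lacunary}. Let $f$ be continuous, $0\leq f\leq1$, equal to $1$ within distance $\sqrt d$ of these spheres, and equal to $0$ beyond distance $2\sqrt d$. The integral of $f^p$ over any ball of radius $\rho$ is $\ls\min\{\rho^d,\rho^{d-1}\}\leq\rho^\lambda$ if $d-1\leq\lambda<d$, whereas the spherical maximal function of $f$ equals $1$ on $[-r,r]^d$. Thus the passage to the lattice halves the upper bound for $u$.
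\end{remark}

\section{Power weights}\label{sec-5}

So far the second factor in \eqref{local} has played no role. We now use it to reach the limiting weight.

\begin{theorem}\label{thm-weight}
Let $d\geq5$, $0<p<\infty$ and $\alpha\in\R$. Then $\A$ is bounded in $\ell_p(w_\alpha)$ if, and only if,
\begin{equation}\label{cond-weight}
p>\frac d{d-2}\qquad\text{and}\qquad2-d\leq\alpha<(d-2)p-d.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1}.~ Assume \eqref{cond-weight}. In this step $r$, $\rho$ and $R$ run through $\D$. Let $C_1=Q_1$ and $C_r=Q_r\setminus Q_{r/2}$ for $r\geq2$. These sets form a partition of $\Zd$, and $w_\alpha\sim r^\alpha$ on $C_r$. We put
\[
f_\rho=f\chi_{C_\rho},\qquad g_R=f\chi_{\{y:\ R/2\leq|y|\leq3R\}},
\]
and fix $L\in\D$ with $L\geq4\sqrt d$. Let $x\in C_r$ and $R^2\leq n<4R^2$. If $R\geq Lr$, then $f=g_R$ on $x+S_n$. If $R<Lr$, then $x+S_n\subset Q_{2Lr}$. Consequently, on $C_r$,
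\begin{equation}\label{three}
\A f\leq\Big(\sum_{R\geq Lr}(\A_Rg_R)^p\Big)^{\frac1p}+\sum_{r/L<\rho\leq2Lr}\A f_\rho+\sum_{\rho\leq r/L}\A f_\rho.
\end{equation}
The middle sum has boundedly many terms, all with $\rho\sim r$. Its contribution is controlled by Theorem~\ref{thm-msw}.

\emph{Substep 1.1}.~ For the first term in \eqref{three}, Theorem~\ref{thm-local} gives
\begin{multline*}
\sum_rr^\alpha\sum_{R\geq Lr}\ \sum_{x\in C_r}\big(\A_Rg_R(x)\big)^p\\
\ls\sum_RR^\alpha\|g_R|\ell_p\|^p\sum_{r\leq R}\Big(\frac rR\Big)^{\alpha+d-2}\Big(\frac1r+\Big(\frac rR\Big)^{\frac17}\Big).
\end{multline*}
Since $\alpha+d-2\geq0$, the inner sum is bounded uniformly in $R$. So the right-hand side is $\ls\|f|\ell_p(w_\alpha)\|^p$.

\emph{Substep 1.2}.~ We turn to the last term. Let $\rho\leq r/L$, $x\in C_r$ and $y\in C_\rho$. Then $r/4\leq|x-y|\leq2\sqrt d\,r$. Hence only those $\A_Rf_\rho$ with $r/8<R\leq2\sqrt d\,r$ contribute to $\A f_\rho$ on $C_r$. There are boundedly many such $R$, and they satisfy $R\geq\rho$. We choose $\gamma$ with $\alpha<\gamma<(d-2)p-d$. By Proposition~\ref{prop-out},
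\[
r^{\frac\alpha p}\Big\|\chi_{C_r}\sum_{\rho\leq r/L}\A f_\rho\,\Big|\,\ell_p\Big\|\ls\sum_{\rho\leq r}\Big(\frac\rho r\Big)^{\frac{\gamma-\alpha}p}\rho^{\frac\alpha p}\,\|f_\rho|\ell_p\|.
\]
The right-hand side is a convolution with a geometrically decreasing sequence. By Young's inequality its $\ell_p$ norm with respect to $r\in\D$ is $\ls\|f|\ell_p(w_\alpha)\|$. This proves the sufficiency.

\medskip\noindent\emph{Step 2}.~ Now let $\A$ be bounded in $\ell_p(w_\alpha)$. We test with $\delta(\cdot-z)$, $z\in\Zd$, and obtain
\begin{equation}\label{test}
\sum_{x\in\Zd}\big(\A\delta(x)\big)^p\,\frac{w_\alpha(x+z)}{w_\alpha(z)}\ls1.
\end{equation}
For $z=0$ this gives $\alpha<(d-2)p-d$, in view of \eqref{delta}. For $|z|\to\infty$, Fatou's lemma shows that $\A\delta\in\ell_p$, that is, $p>p_d$. Finally, $\A\chi_{S_n}(0)=1$ for every $n\in\N$, and therefore
\[
1\ls\|\chi_{S_n}|\ell_p(w_\alpha)\|^p\sim n^{\frac{d-2+\alpha}2}.
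\]
This forces $\alpha\geq2-d$.
\end{proof}

\begin{remark}
By \eqref{test} and Remark~\ref{rem-low}, $\A$ is unbounded in all spaces $\ell_p(w_\alpha)$, $p<\infty$, when $d\leq4$.
\end{remark}

\begin{remark}\label{rem-sparse}
We finally compare Theorem~\ref{thm-weight} with the approach by sparse bounds in \cite{KLM}. A sparse bound built on an $\ell_{p_0}\to\ell_{q_0}$ estimate for $\A_R$, where $p_0<p<q_0$, admits negative powers with
\[
\alpha>-d\Big(1-\frac p{q_0}\Big).
\]
Pairs close to the conjugate exponents $p_0=\frac d{d-2}$, $q_0=\frac d2$ lead to the limit $-\frac{d(d-4)}{d-2}$. For $d=5$ this is $-\frac53$, whereas the true bound is $-3$. To approach $\alpha=2-d$ in this way, one would need ratios $q_0/p_0$ arbitrarily close to $\frac d2$, the largest value which the example $\chi_{S_n}$ allows. Such pairs lie outside the region obtained in \cite{KLM}. Our argument does not provide them either, since both bounds of Section~\ref{sec-2} use that the centres lie in a small cube. We therefore make no claim about the optimal sparse region.
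\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo85}
J.~Bourgain, Estimations de certaines fonctions maximales, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 301 (1985), 499--502.

\bibitem{Bo86}
J.~Bourgain, Averages in the plane over convex curves and maximal operators, \emph{J. Analyse Math.} 47 (1986), 69--85.

\bibitem{BD}
J.~Bourgain and C.~Demeter, The proof of the $l^2$ decoupling conjecture, \emph{Ann. of Math.} 182 (2015), 351--389.

\bibitem{BR}
J.~Bourgain and Z.~Rudnick, Restriction of toral eigenfunctions to hypersurfaces and nodal sets, \emph{Geom. Funct. Anal.} 22 (2012), 878--937.

\bibitem{CF}
F.~Chiarenza and M.~Frasca, Morrey spaces and Hardy-Littlewood maximal function, \emph{Rend. Mat. Appl.} 7 (1987), 273--279.

\bibitem{DR}
J.~Duoandikoetxea and M.~Rosenthal, Extension and boundedness of operators on Morrey spaces from extrapolation techniques and embeddings, \emph{J. Geom. Anal.} 28 (2018), 3081--3108.

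\bibitem{DV}
J.~Duoandikoetxea and L.~Vega, Spherical means and weighted inequalities, \emph{J. London Math. Soc.} 53 (1996), 343--353.

\bibitem{FLLRS}
M.~Fraccaroli, J.~Lee, N.~Lei, J.~Roos and A.~Seeger, Endpoint power weight inequalities for spherical maximal functions, arXiv:2610.18316.

\bibitem{FRS}
M.~Fraccaroli, J.~Roos and A.~Seeger, Power weight inequalities for spherical maximal functions, arXiv:2602.17613.

\bibitem{Gr}
E.~Grosswald, \emph{Representations of Integers as Sums of Squares}, Springer, New York, 1985.

\bibitem{GKS}
H.~Gunawan, E.~Kikianty and C.~Schwanke, Discrete Morrey spaces and their inclusion properties, \emph{Math. Nachr.} 291 (2018), 1283--1296.

\bibitem{GS}
H.~Gunawan and C.~Schwanke, The Hardy-Littlewood maximal operator on discrete Morrey spaces, \emph{Mediterr. J. Math.} 16 (2019), Paper No.~24.

\bibitem{HS}
D.~D.~Haroske and L.~Skrzypczak, Morrey sequence spaces: Pitt's theorem and compact embeddings, \emph{Constr. Approx.} 51 (2020), 505--535.

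\bibitem{HZ}
X.~Huang and C.~Zhang, Restriction of toral eigenfunctions to totally geodesic submanifolds, \emph{Anal. PDE} 14 (2021), 861--880.

\bibitem{Hu}
K.~Hughes, $\ell^p$-improving for discrete spherical averages, \emph{Ann. H. Lebesgue} 3 (2020), 959--980.

\bibitem{Io}
A.~D.~Ionescu, An endpoint estimate for the discrete spherical maximal function, \emph{Proc. Amer. Math. Soc.} 132 (2004), 1411--1417.

\bibitem{KLM}
R.~Kesler, M.~T.~Lacey and D.~Mena, Sparse bounds for the discrete spherical maximal functions, \emph{Pure Appl. Anal.} 2 (2020), 75--92.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{Ma}
A.~Magyar, $L^p$-bounds for spherical maximal operators on $\Z^n$, \emph{Rev. Mat. Iberoamericana} 13 (1997), 307--317.

\bibitem{MSW}
A.~Magyar, E.~M.~Stein and S.~Wainger, Discrete analogues in harmonic analysis: spherical averages, \emph{Ann. of Math.} 155 (2002), 189--208.

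\bibitem{St}
E.~M.~Stein, Maximal functions. I. Spherical means, \emph{Proc. Nat. Acad. Sci. U.S.A.} 73 (1976), 2174--2175.

\end{thebibliography}

\end{document}
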